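\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\detR}{\det\nolimits_{\R}}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Sin}{Sin}

\begin{document}

\title[Cosine and sine transforms]
{Spectra and images of the cosine and sine transforms on Grassmannians:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

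\begin{abstract}
Let $G_{n,r}$ be the Grassmannian of $r$-dimensional subspaces of $\K^n$,
$\K=\R,\mathbb C,\mathbb H$. G.~Zhang determined the spectral symbols and
the images of the cosine and sine transforms from $L^2(G_{n,r})$ to
$L^2(G_{n,s})$, together with the corresponding spherical transforms for
root systems of type BC with arbitrary non-negative multiplicities. We give
a short proof of these results in the same generality. It consists of linear
algebra with the second order Jacobi operator, whose matrix in a rescaled
basis of Jack polynomials is independent of one of its parameters. The
spectrum of the Radon transform and the Bernstein-Sato type formulas, on
which the original proof depends, are obtained along the way or as
consequences.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the main results of Zhang \cite{Z} on integral
transforms between Grassmannians. Let $\K$ be $\R$, $\mathbb C$ or
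$\mathbb H$, and put $a=\dim_\R\K$. The group $G=U(n,\K)$, that is $O(n)$,
$U(n)$ or $Sp(n)$, acts on the manifold $G_{n,r}$ of $r$-dimensional
subspaces of $\K^n$ and preserves a probability measure $d\xi$. For
$1\le r,s\le n-1$, $\nu>0$ and $\eta\in G_{n,s}$, the cosine and sine
transforms of $f\in L^2(G_{n,r})$ are
\begin{align}
\cC_{s,r}f(\eta)&=\int_{G_{n,r}}|\Cos(\xi,\eta)|^{2\nu}f(\xi)\,d\xi,\\
\cS_{s,r}f(\eta)&=\int_{G_{n,r}}|\Sin(\xi,\eta)|^{2\nu}f(\xi)\,d\xi;
\end{align}
the kernels are recalled in Definition \ref{def-cos}. For $r\le s$ the Radon
transform $\cR_{s,r}f(\eta)$ is the mean of $f$ over all $\xi\subset\eta$.

The space $L^2(G_{n,s})$ is a sum of irreducible $G$-modules $V_s^\la$,
indexed by the partitions $\la$ of length $\ell(\la)\le\min\{s,n-s\}$. We
write $|\la|=\sum_j\la_j$ and
\[
(z)_\la=\prod_{j\ge1}\Big(z-\frac a2(j-1)\Big)_{\la_j},
\qquad (z)_m=z(z+1)\cdots(z+m-1).
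\]
Our goal is the following result, which is \cite[Theorems 1 and 5.4]{Z}
(see Theorem \ref{thm-range} for the explicit list of cases).

\begin{maintheorem}\label{main1}
The images of $\cC_{s,r}$ and $\cS_{s,r}$ have the same closure in
$L^2(G_{n,s})$. It is the sum of those $V_s^\la$ for which
\[
\ell(\la)\le\min\{r,s,n-r,n-s\}\qquad\text{and}\qquad(-\nu)_\la\ne0 .
\]
\end{maintheorem}

When $r=s\le n/2$ the eigenvalues of the two transforms are the integrals of
the spherical polynomial $\phi_\la$ against $\prod_j\cos^{2\nu}t_j$ and
$\prod_j\sin^{2\nu}t_j$. These integrals $C_\nu(\la)$ and $S_\nu(\la)$ make
sense for any root system of type $BC_r$, and we evaluate them in that
setting, as is done in \cite[Theorem 4.3]{Z} (see Theorem \ref{thm-sph}).

\begin{maintheorem}\label{main2}
For arbitrary root multiplicities $a,2b,\iota\ge0$, put
$p=\frac12(\iota+1+a(r-1))$, $q=p+b$ and $c=p+q$. Then for $\nu\ge0$
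\[
\frac{C_\nu(\la)}{C_\nu(0)}=(-1)^{|\la|}\frac{(-\nu)_\la}{(c+\nu)_\la},
\qquad
\frac{S_\nu(\la)}{S_\nu(0)}
=\frac{(p)_\la}{(q)_\la}\,\frac{(-\nu)_\la}{(c+\nu)_\la}.
\]
\end{maintheorem}

Both theorems come from one identity. Expand
$\phi_\la=\sum_\mu u_\mu\Omega_\mu/(q)_\mu$ in normalized Jack polynomials
of the variables $y_j=\sin^2t_j$. The symmetry $y_j\mapsto1-y_j$ of the
second order equation for $\phi_\la$ gives
\[
\sum_\mu\frac{u_\mu}{(z)_\mu}=(-1)^{|\la|}\frac{(c-z)_\la}{(z)_\la}.
\]
At $z=c+\nu$ the left side is the normalized eigenvalue of the cosine
transform. At $z=q$ it is $\phi_\la(\frac\pi2,\dots,\frac\pi2)$, and this
number controls both the sine transform and the passage from $r=s$ to
$r\ne s$. The coefficients $u_\mu$ are never computed. Apart from the
standard description of spherical functions, we quote only the basic
properties of Jack polynomials listed in Section \ref{sec-jack}.

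Let us compare this with the known proofs. For $\K=\R$ the image was found by
Alesker and Bernstein \cite{AB} when $2\nu=1$, and more general exponents
were treated by Alesker \cite{A}; both papers use infinite dimensional
representations of $GL(n,\R)$. Zhang's proof starts from Bernstein-Sato type
formulas of order $2r$ for Cherednik operators, taken from two earlier
papers. It combines them with Selberg's integral and a limit $\nu\to\infty$.
For the sine transform and for $r\ne s$ it also needs Grinberg's theorem
\cite{Gr} on the Radon transform. \'Olafsson and Pasquale \cite{OP} later
computed the spectrum on a single Grassmannian by identifying the transform
with an intertwining operator for $SL(n,\K)$ and applying the spectrum
generating method of \cite{BOO}. That method needs the group, so it does not
reach general multiplicities. None of these tools enters our proof of
Theorems \ref{main1} and \ref{main2}. In Section \ref{sec-appl} we deduce
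the remaining theorems of the introduction of \cite{Z}, namely the
Bernstein-Sato type formulas and the unitary structure of Stein's
complementary series.

Our lemmas have antecedents, although we prove each of them. The recursion
for the Jack coefficients of Jacobi polynomials, which is the content of
Lemma \ref{lem-matrix}, goes back to James and Constantine \cite{JC}, and
for general $a$ to Macdonald \cite[\S9]{M2} and Lassalle \cite{La2}; see
also \cite[\S5]{BO}. Lemma \ref{lem-mean} is the normalized form of Kadell's
integral \cite{Kad}, conjectured by Macdonald; for approaches by
differential operators see \cite{Kan,M2}. Neretin \cite{N} has applied that
integral to Stein-Sahi representations. Lemma \ref{lem-sum} is a
Chu-Vandermonde sum, equivalent to the known ratio of the values of a Jacobi
polynomial at two opposite vertices of the cube. Lemma \ref{lem-factor} is
the factorization of \cite{AB} and \cite[Lemma 3.4]{Z}. The relation between
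$\phi_\la(\frac\pi2,\dots,\frac\pi2)$ and the Radon transform appears in
\cite[Lemma 4.5]{Z}, where it is used in the opposite direction, and Sahi
and Zhang \cite{SZ} derive the Radon eigenvalues from an explicit special
value of $\phi_\la$. What we contribute is the reduction of the whole
problem to the identity above, and the short route to that identity and
from it.

\section{Grassmannians and the decomposition of $L^2(G_{n,r})$}

This section contains standard facts; see
\cite[Ch.~I, Theorem 5.10 and Ch.~V, \S4]{He}, \cite[Part I]{HS},
\cite[\S\S1A, 6]{OO2} and, for the disconnected group $O(n)$,
\cite{JC} and \cite[\S6]{AGS}.

\subsection{The irreducible subspaces}\label{sec-schur}

\begin{proposition}[Cartan-Helgason]
The space $L^2(G_{n,r})$ is the orthogonal sum of irreducible $G$-modules
$V_r^\la$, one for each partition $\la$ with $\ell(\la)\le\min\{r,n-r\}$.
For $\K=\R,\mathbb C,\mathbb H$ the highest weight of $V_r^\la$ is,
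respectively,
\[
(2\la_1,2\la_2,\dots),\qquad(\la_1,\la_2,\dots,-\la_2,-\la_1),\qquad
(\la_1,\la_1,\la_2,\la_2,\dots).
\]
\end{proposition}

(If $\K=\R$ and $2\ell(\la)=n$, then $V^\la_r$ splits under $SO(n)$ into two
modules, whose highest weights differ in the sign of the last entry.) In
particular the isomorphism class of $V_r^\la$ determines $\la$.

Let $T:L^2(G_{n,r})\to L^2(G_{n,s})$ be a bounded operator commuting with
$G$, and put
\[
k=\min\{r,s,n-r,n-s\}.
\]
By Schur's lemma $T$ annihilates $V_r^\la$ if $\ell(\la)>k$. If
$\ell(\la)\le k$, it maps $V_r^\la$ into $V_s^\la$ and multiplies the norms
of all vectors by the same number $\|T\|_\la\ge0$. This number is
multiplicative under composition, and $\|T^*\|_\la=\|T\|_\la$. The closure
of the image of $T$ is the sum of the $V_s^\la$ with $\ell(\la)\le k$ and
$\|T\|_\la\ne0$.

\subsection{Polar coordinates and spherical polynomials}\label{sec-polar}

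Suppose $2r\le n$. Let $\xi_0$ be the span of the first $r$ standard basis
vectors $e_1,\dots,e_r$, and let $K$ be its stabilizer in $G$. Every
$\xi\in G_{n,r}$ is $K$-conjugate to the span of the vectors
$e_j\cos t_j+e_{r+j}\sin t_j$, $1\le j\le r$, where the angles
$t_j\in[0,\frac\pi2]$ are unique up to order. The distribution of the angles
under $d\xi$ is proportional to
\begin{equation}\label{eq-measure}
dm(t)=\prod_j(\sin t_j)^{2b}(\sin2t_j)^\iota
\prod_{i<j}|\sin(t_i-t_j)\sin(t_i+t_j)|^a\,dt,
\end{equation}
with $2b=a(n-2r)$ and $\iota=a-1$. The module $V_r^\la$ contains exactly one
$K$-invariant function $\phi_\la$ with $\phi_\la(\xi_0)=1$. As a function of
$t$ it is the normalized Heckman-Opdam Jacobi polynomial of weight $2\la$
for these multiplicities, whose definition we recall in Section
\ref{sec-jacobi}. If $s=r$, the operator $T$ above acts on $V_r^\la$ as the
scalar $(T\phi_\la)(\xi_0)$.

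\section{Relations among the three transforms}

\subsection{Angles and orthogonal complements}

Let $P_\eta$ be the orthogonal projection onto $\eta$, and let $\detR$
denote the determinant of a $\K$-linear map regarded as a real one.

\begin{definition}\label{def-cos}
If $\dim\xi\le\dim\eta$, then $|\Cos(\xi,\eta)|^a=|\Cos(\eta,\xi)|^a$ is the
factor by which $P_\eta$ multiplies Euclidean volume on $\xi$. In all
dimensions, $|\Sin(\xi,\eta)|=|\Cos(\xi,\eta^\perp)|$.
\end{definition}

In polar coordinates $|\Cos(\xi,\xi_0)|=\prod_j\cos t_j$ and
$|\Sin(\xi,\xi_0)|=\prod_j\sin t_j$. If $\dim\xi\le\dim\eta$ and
$B:\xi\to\eta^\perp$ is the orthogonal projection, then
\[
|\Cos(\xi,\eta)|^{2a}=\detR(I-B^*B)=\detR(I-BB^*)
=|\Cos(\eta^\perp,\xi^\perp)|^{2a}.
\]
Hence the unitary $G$-map $Uf(\xi)=f(\xi^\perp)$ satisfies
\begin{equation}\label{eq-symm}
\cC_{s,r}^*=\cC_{r,s}=U\cC_{n-r,n-s}U,\qquad \cS_{s,r}=U\cC_{n-s,r}.
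\end{equation}
The Radon transforms are averages, so they are contractions of the
$L^2$-spaces. By uniqueness of the invariant probability measure on a flag
manifold, they satisfy
\begin{equation}\label{eq-radon}
\cR_{s,r}^*=U\cR_{n-r,n-s}U,\qquad \cR_{l,s}\cR_{s,r}=\cR_{l,r}
\qquad(r\le s\le l).
\end{equation}

\subsection{Factorization}

The function $\cC_{s,r}1$ is a positive constant, which we call $N_{s,r}$.

\begin{lemma}\label{lem-factor}
If $r\le s$, then
$N_{s,r}^{-1}\,\cC_{s,r}=N_{r,r}^{-1}\,\cR_{s,r}\,\cC_{r,r}$.
\end{lemma}

\begin{proof}
The kernel of $\cR_{s,r}\cC_{r,r}$ at $(\xi,\eta)$ is the mean of
$|\Cos(\xi,\zeta)|^{2\nu}$ over the $r$-dimensional $\zeta\subset\eta$. For
such $\zeta$ we have $P_\zeta=P_\zeta P_\eta$. So the kernel vanishes if
$|\Cos(\xi,\eta)|=0$, and otherwise
\[
|\Cos(\xi,\zeta)|=|\Cos(\xi,\eta)|\,|\Cos(P_\eta\xi,\zeta)|.
\]
By unitary invariance the mean of $|\Cos(P_\eta\xi,\zeta)|^{2\nu}$ does not
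depend on $\xi$ or $\eta$. Thus $\cR_{s,r}\cC_{r,r}$ is a multiple of
$\cC_{s,r}$, and applying both to $1$ gives the factor.
\end{proof}

\section{The spherical transform for root systems of type BC}

In this section $a,2b,\iota\ge0$ are arbitrary multiplicities of the roots
$\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_j$, $\pm2\varepsilon_j$
in rank $r$, and partitions have at most $r$ parts. We put
\begin{equation}\label{eq-pqc}
p=\frac{\iota+1+a(r-1)}2,\qquad q=p+b,\qquad c=p+q .
\end{equation}

\subsection{The Jacobi operator}\label{sec-jacobi}

For $z$ and $\gamma-z$ greater than $\frac a2(r-1)$, consider on $[0,1]^r$
the weight
\[
w_{\gamma,z}(y)=\prod_jy_j^{\,z-d}(1-y_j)^{\gamma-z-d}
\prod_{i<j}|y_i-y_j|^a,\qquad d=1+\frac a2(r-1),
\]
and let $\langle f\rangle_{\gamma,z}=\int fw_{\gamma,z}\,dy\big/
\int w_{\gamma,z}\,dy$. The substitution $y_j=\sin^2t_j$ turns the measure
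\eqref{eq-measure} into a multiple of $w_{c,q}\,dy$. The Jacobi operator is
\begin{align}
L_{\gamma,z}
&=-w_{\gamma,z}^{-1}\sum_i\partial_i\circ y_i(1-y_i)\,w_{\gamma,z}\,
\partial_i\label{eq-div}\\
&=-\sum_i\big(y_i(1-y_i)\partial_i^2+(z-\gamma y_i)\partial_i\big)
-\frac a2\sum_{i<j}\frac{y_i+y_j-2y_iy_j}{y_i-y_j}\,
(\partial_i-\partial_j).\label{eq-L}
\end{align}
The second expression defines an operator on symmetric polynomials for every
complex $z$. Writing $\one=(1,\dots,1)$, we also read off from it that
\begin{equation}\label{eq-reflect}
\text{the substitution $y\mapsto\one-y$ turns $L_{\gamma,z}$ into
$L_{\gamma,\gamma-z}$.}
\end{equation}

Write $\mu\le\la$ if $\mu_1+\dots+\mu_j\le\la_1+\dots+\la_j$ for all $j$;
the sizes $|\mu|$ and $|\la|$ may differ. Let $\Pi_\la$ be the span of the
monomial symmetric polynomials $m_\mu(y)$ with $\mu\le\la$. This space is
stable under $y\mapsto\one-y$. Put
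\[
E_\mu(\gamma)=\sum_i\mu_i\big(\mu_i+\gamma-1-a(i-1)\big).
\]
For $\gamma\ge c$ the sequence $x_i=2\mu_i+\gamma-1-a(i-1)$ is non-increasing
and non-negative. Summation by parts therefore gives
\begin{equation}\label{eq-simple}
E_\la(\gamma)-E_\mu(\gamma)=\sum_i(\la_i-\mu_i)^2+\sum_i(\la_i-\mu_i)x_i>0
\qquad(\mu<\la,\ \gamma\ge c).
\end{equation}
The radial Laplacian of the root system is $-4L_{c,q}$, and the normalized
Jacobi polynomial $\phi_\la$ is characterized by
\begin{equation}\label{eq-jacobi}
\phi_\la\in\Pi_\la,\qquad L_{c,q}\phi_\la=E_\la(c)\phi_\la,\qquad
\phi_\la(0)=1;
\end{equation}
see \cite[Part I]{HS} or \cite{BO}. We regard $\phi_\la$ as a function of
$y$, so that $\phi_\la(\one)$ is its value at
$t=(\frac\pi2,\dots,\frac\pi2)$.

\subsection{Jack polynomials}\label{sec-jack}

Let
\[
H=\sum_iy_i^2\partial_i^2
+a\sum_{i<j}\frac{y_iy_j}{y_i-y_j}(\partial_i-\partial_j),
\qquad\Lambda=\sum_i\partial_i .
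\]
Let $\Omega_\mu$ be the Jack polynomial with parameter $\alpha=2/a$,
normalized by $\Omega_\mu(\one)=1$. It is homogeneous of degree $|\mu|$, the
$\Omega_\mu$ with $\mu\le\la$ form a basis of $\Pi_\la$, and
\begin{equation}\label{eq-jack}
H\Omega_\mu=E_\mu(0)\,\Omega_\mu,\qquad
\Lambda\Omega_\mu=\sum_{\kappa\nearrow\mu}\beta_{\mu\kappa}\,\Omega_\kappa .
\end{equation}
Here $\kappa\nearrow\mu$ means that the partition $\kappa$ is obtained by
lowering one part of $\mu$ by $1$. The triangularity and the first equation
are the defining properties of Jack polynomials \cite{St},
\cite[VI.10]{M1}. The second equation is the term of degree $|\mu|-1$ in
the binomial expansion of $\Omega_\mu(\one+y)$ \cite{La1,Kan}; see
\cite[\S3]{OO1}. We shall not need the values of the constants
$\beta_{\mu\kappa}$. For $a=0$ one takes $\Omega_\mu=m_\mu/m_\mu(\one)$, and
all these statements are immediate.

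\subsection{Transforms of the powers of cosine and sine}

For $\nu\ge0$ define
\[
C_\nu(\la)=\Big\langle\phi_\la\prod_j(1-y_j)^\nu\Big\rangle_{c,q},\qquad
S_\nu(\la)=\Big\langle\phi_\la\prod_jy_j^\nu\Big\rangle_{c,q}.
\]
These are the spherical transforms of $\prod_j\cos^{2\nu}t_j$ and
$\prod_j\sin^{2\nu}t_j$, with $dm$ scaled to have mass one. Clearly
$C_\nu(0)$ and $S_\nu(0)$ are positive.

\begin{theorem}\label{thm-sph}
For every $\nu\ge0$ and every partition $\la$,
\[
\frac{C_\nu(\la)}{C_\nu(0)}=(-1)^{|\la|}\frac{(-\nu)_\la}{(c+\nu)_\la},
\qquad
\frac{S_\nu(\la)}{S_\nu(0)}=\phi_\la(\one)\,\frac{C_\nu(\la)}{C_\nu(0)},
\qquad
\phi_\la(\one)=(-1)^{|\la|}\frac{(p)_\la}{(q)_\la}.
\]
\end{theorem}

The proof takes three lemmas. Call $z$ \emph{admissible} if $(z)_\mu\ne0$
for all $\mu$. This is so if $z$ is not real, or if $z>\frac a2(r-1)$; in
particular $p$, $q$ and $c+\nu$ are admissible. For admissible $z$ put
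\[
\Omega_\mu^z=\Omega_\mu/(z)_\mu .
\]

\begin{lemma}\label{lem-matrix}
The matrix of $L_{\gamma,z}$ in the basis $\Omega^z_\mu$ does not depend on
$z$. More precisely,
\[
L_{\gamma,z}\Omega_\mu^z=E_\mu(\gamma)\,\Omega_\mu^z
-\sum_{\kappa\nearrow\mu}\beta_{\mu\kappa}\,\Omega_\kappa^z .
\]
\end{lemma}

\begin{proof}
The commutator $[\Lambda,H]$ is obtained by applying $\Lambda$ to the
coefficients of $H$. Hence \eqref{eq-L} reads
\[
L_{\gamma,z}=H+\gamma\sum_iy_i\partial_i-\tfrac12[\Lambda,H]-z\Lambda ,
\]
and \eqref{eq-jack} gives
\[
L_{\gamma,z}\Omega_\mu=E_\mu(\gamma)\,\Omega_\mu-\sum_{\kappa\nearrow\mu}
\Big(z+\frac{E_\mu(0)-E_\kappa(0)}2\Big)\beta_{\mu\kappa}\,\Omega_\kappa .
\]
If $\kappa$ is obtained by lowering $\mu_i$, the factor in parentheses is
$z+\mu_i-1-\frac a2(i-1)=(z)_\mu/(z)_\kappa$. Divide by $(z)_\mu$.
\end{proof}

\begin{lemma}\label{lem-mean}
If $\gamma\ge c$, and $z$ and $\gamma-z$ exceed $\frac a2(r-1)$, then
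$\langle\Omega_\mu^z\rangle_{\gamma,z}=1/(\gamma)_\mu$.
\end{lemma}

\begin{proof}
For every symmetric polynomial $f$,
\[
\langle L_{\gamma,z}f\rangle_{\gamma,z}=0,\qquad
(L_{\gamma,\gamma}f)(\one)=0 .
\]
The first equality follows from \eqref{eq-div}, since
$y_i(1-y_i)w_{\gamma,z}$ is absolutely continuous in $y_i$ and vanishes at
$y_i=0,1$. The second follows from \eqref{eq-L}: the quotients
$(\partial_if-\partial_jf)/(y_i-y_j)$ are polynomials, while $y_i(1-y_i)$,
$\gamma-\gamma y_i$ and $y_i+y_j-2y_iy_j$ vanish at $\one$. By Lemma
\ref{lem-matrix}, both $X_\mu=\langle\Omega_\mu^z\rangle_{\gamma,z}$ and
$X_\mu=\Omega_\mu^\gamma(\one)=1/(\gamma)_\mu$ therefore solve
\[
E_\mu(\gamma)X_\mu=\sum_{\kappa\nearrow\mu}\beta_{\mu\kappa}X_\kappa,
\qquad X_0=1 .
\]
The solution is unique, because $E_\mu(\gamma)>0$ for $\mu\ne0$.
\end{proof}

Fix $\la$ and expand $\phi_\la=\sum_{\mu\le\la}u_\mu\Omega^q_\mu$. With the
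same coefficients define, for admissible $z$,
\[
F_z=\sum_{\mu\le\la}u_\mu\,\Omega_\mu^z .
\]
Thus $F_q=\phi_\la$, $F_z(0)=u_0=1$ and $F_z(\one)=\sum_\mu u_\mu/(z)_\mu$.

\begin{lemma}\label{lem-sum}
If $z$ and $c-z$ are admissible, then
\begin{equation}\label{eq-flip}
F_z(\one-y)=F_z(\one)\,F_{c-z}(y).
\end{equation}
For every admissible $z$,
\begin{equation}\label{eq-sum}
F_z(\one)=(-1)^{|\la|}\frac{(c-z)_\la}{(z)_\la}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-matrix} and \eqref{eq-jacobi}, $L_{c,z}F_z=E_\la(c)F_z$
for every admissible $z$. The operator $L_{c,z}$ is triangular on $\Pi_\la$,
and by \eqref{eq-simple} the entry $E_\la(c)$ occurs only once on its
diagonal. So $F_z$ spans the corresponding eigenspace, and $u_\la\ne0$.

By \eqref{eq-reflect}, $F_z(\one-y)$ is an eigenvector of $L_{c,c-z}$ in
$\Pi_\la$ with the same eigenvalue. It is thus a multiple of $F_{c-z}(y)$,
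and setting $y=0$ gives \eqref{eq-flip}. The coefficients of $\Omega_\la$,
which has the top degree, on the two sides of \eqref{eq-flip} are
\[
(-1)^{|\la|}\frac{u_\la}{(z)_\la}\qquad\text{and}\qquad
F_z(\one)\,\frac{u_\la}{(c-z)_\la}.
\]
This proves \eqref{eq-sum} for non-real $z$. It follows for all admissible
$z$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sph}]
The value of $\phi_\la(\one)$ is \eqref{eq-sum} at $z=q$. Since
$w_{c,q}\prod_j(1-y_j)^\nu=w_{c+\nu,q}$, Lemma \ref{lem-mean} gives
\[
\frac{C_\nu(\la)}{C_\nu(0)}=\langle F_q\rangle_{c+\nu,q}
=\sum_\mu\frac{u_\mu}{(c+\nu)_\mu}=F_{c+\nu}(\one),
\]
and \eqref{eq-sum} at $z=c+\nu$ is the first formula. The substitution
$y\mapsto\one-y$ turns $w_{c,q}\prod_jy_j^\nu$ into $w_{c+\nu,p}$. By
\eqref{eq-flip} it turns $\phi_\la$ into $\phi_\la(\one)F_p$. Hence, by
Lemma \ref{lem-mean} again,
\[
\frac{S_\nu(\la)}{S_\nu(0)}=\phi_\la(\one)\langle F_p\rangle_{c+\nu,p}
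=\phi_\la(\one)F_{c+\nu}(\one).\qedhere
\]
\end{proof}

\begin{remark}
(1) In the notation of \cite{Z} one has $m_j=2\la_j$,
$c=1+\iota+b+a(r-1)$ and
$(-1)^{|\la|}(-\nu)_\la=\prod_j(\nu+1+\frac a2(j-1)-\la_j)_{\la_j}$. For
$b=0$ we get $\phi_\la(\one)=(-1)^{|\la|}$; the sign printed there as
$\prod_j(-1)^{m_j}$ is to be read in this way.

(2) The normalizing constants play no role in the proof. By Selberg's
integral, with $\Gamma_a(z)=\prod_{j=1}^r\Gamma(z-\frac a2(j-1))$,
\[
C_\nu(0)=\frac{\Gamma_a(p+\nu)\Gamma_a(c)}{\Gamma_a(p)\Gamma_a(c+\nu)},
\qquad
S_\nu(0)=\frac{\Gamma_a(q+\nu)\Gamma_a(c)}{\Gamma_a(q)\Gamma_a(c+\nu)}.
\]

(3) In type D, where $b=\iota=0$, one may use the smaller Weyl group. For
$\la_r>0$ the polynomial $\phi_\la$ is then the mean of the two normalized
Jacobi polynomials of weights $(2\la_1,\dots,2\la_{r-1},\pm2\la_r)$. These
are exchanged by $t_r\mapsto-t_r$, which preserves the measure on the torus
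and both kernels. So each has the same transforms as $\phi_\la$.
\end{remark}

\section{Spectral symbols and images}

\subsection{Eigenvalues and singular values}

We return to the Grassmannians. For $2r\le n$ the parameters \eqref{eq-pqc}
of $G_{n,r}$ are
\[
p=\frac{ar}2,\qquad q=\frac{a(n-r)}2,\qquad c=\frac{an}2 .
\]
By Section \ref{sec-polar}, the eigenvalues of $\cC_{r,r}$ and $\cS_{r,r}$
on $V_r^\la$ are the numbers $C_\nu(\la)$ and $S_\nu(\la)$ of Theorem
\ref{thm-sph}. To treat all dimensions, put
\[
g_\la(l)=\frac{(al/2)_\la}{(a(n-l)/2)_\la},\qquad
\ell(\la)\le l\le n-\ell(\la).
\]
This number is positive, and $g_\la(n-l)=1/g_\la(l)$.

\begin{proposition}\label{prop-sing}
Let $1\le r\le s\le n-1$ and $\ell(\la)\le\min\{r,n-s\}$. Then
\[
\|\cR_{s,r}\|_\la^2=\frac{g_\la(r)}{g_\la(s)},\qquad
\|\cC_{s,r}\|_\la=N_{s,r}\Big(\frac{g_\la(r)}{g_\la(s)}\Big)^{1/2}
\frac{|(-\nu)_\la|}{(\nu+an/2)_\la}.
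\]
\end{proposition}

\begin{proof}
By \eqref{eq-symm} and \eqref{eq-radon}, both sides of each formula are
unchanged when $(r,s)$ is replaced by $(n-s,n-r)$. So we may assume
$r\le s\le n-r$.

All angles between $\xi_0$ and an $r$-dimensional subspace of $\xi_0^\perp$
equal $\frac\pi2$. The eigenvalue of $U\cR_{n-r,r}$ on $V^\la_r$ is
therefore
\[
(\cR_{n-r,r}\phi_\la)(\xi_0^\perp)=\phi_\la(\one)=(-1)^{|\la|}g_\la(r).
\]
The same argument on $G_{n,l}$ shows that $\|\cR_{n-l,l}\|_\la=g_\la(l)$
whenever $r\le l\le n/2$. If $s\le n/2$, write
\[
\cR_{n-r,r}=\cR_{n-r,n-s}\,\cR_{n-s,s}\,\cR_{s,r}.
\]
By \eqref{eq-radon} the outer factors have the same $\|\cdot\|_\la$, so
$g_\la(r)=g_\la(s)\|\cR_{s,r}\|_\la^2$. If $s>n/2$, then
$\cR_{s,r}=\cR_{s,n-s}\cR_{n-s,r}$, and the case just treated gives
\[
\|\cR_{s,r}\|^2_\la=g_\la(n-s)^2\,\frac{g_\la(r)}{g_\la(n-s)}
=\frac{g_\la(r)}{g_\la(s)}.
\]
The formula for $\cC_{s,r}$ now follows from Lemma \ref{lem-factor} and
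Theorem \ref{thm-sph}, since $N_{r,r}=C_\nu(0)$.
\end{proof}

The remaining cases are given by \eqref{eq-symm}:
\begin{equation}\label{eq-rest}
\|\cC_{r,s}\|_\la=\|\cC_{s,r}\|_\la,\qquad
\|\cS_{s,r}\|_\la=\|\cC_{n-s,r}\|_\la .
\end{equation}

\subsection{The images}

\begin{theorem}\label{thm-range}
Let $1\le r,s\le n-1$, $\nu>0$ and $k=\min\{r,s,n-r,n-s\}$. For each of
$\cC_{s,r}$ and $\cS_{s,r}$, the closure of the image in $L^2(G_{n,s})$ is
the sum of the $V_s^\la$ such that $\ell(\la)\le k$ and
\begin{equation}\label{eq-cond}
\la_j<\nu+1+\frac a2(j-1)\quad
\text{for every $j$ for which the right side is an integer.}
\end{equation}
Explicitly, condition \eqref{eq-cond} is
\begin{enumerate}
\item $\la_1\le\nu$, if $\nu$ is an integer;
\item $\la_2\le\nu+\frac12$, if $\K=\R$ and $\nu\in\frac12+\mathbb Z$;
\item empty in all other cases.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $k$ is unchanged if $r$ and $s$ are exchanged, or if $s$ is
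replaced by $n-s$. So for $\ell(\la)\le k$, Proposition \ref{prop-sing} and
\eqref{eq-rest} show that $\|\cC_{s,r}\|_\la$ and $\|\cS_{s,r}\|_\la$ are
positive multiples of $|(-\nu)_\la|$. By Section \ref{sec-schur} this proves
Theorem \ref{main1}. The $j$-th factor of $(-\nu)_\la$ vanishes exactly when
$\nu+\frac a2(j-1)$ is one of $0,1,\dots,\la_j-1$. Hence $(-\nu)_\la\ne0$ is
equivalent to \eqref{eq-cond}. Since $\la$ is non-increasing, only the first
$j$ occurring in \eqref{eq-cond} matters, and this gives the three cases.
\end{proof}

\begin{remark}
The condition $\ell(\la)\le k$ describes the set $L_{r,r'}$ of \cite{Z},
with $r'=s$. In its definition there, $m_j=0$ is to be required for
$j>\min\{r,r'\}$; the printed inequality is not strict. For $\K=\R$ and
$2\nu=1$, case (2) is the condition $|m_2|\le2$ of \cite{AB}.
\end{remark}

\section{Bernstein-Sato type formulas and Stein's complementary series}
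\label{sec-appl}

We close by deducing two further results of \cite{Z} from Theorem
\ref{thm-sph}. Nothing above depends on this section.

\subsection{Bernstein-Sato type formulas}

Let the multiplicities be arbitrary again, and put $\rho_j=c-1-a(j-1)$. Let
$\mathcal M_\delta=\prod_j(D_j^2+(\delta+\rho_1)^2)$, where the $D_j$ are
the trigonometric Cherednik operators in the normalization of
\cite[\S4.1]{Z}. On Weyl group invariant functions $\mathcal M_\delta$ is a
differential operator, polynomial in $\delta$. It multiplies the mutually
orthogonal polynomials $\phi_\la$ by
\[
M(\la)=\prod_j\big((\delta+\rho_1)^2-(2\la_j+\rho_j)^2\big);
\]
see \cite{Op}. Write $\Cos t=\prod_j\cos t_j$ and $\Sin t=\prod_j\sin t_j$.

\begin{corollary}
For all $\delta$, at the regular points of the torus,
\begin{align*}
\mathcal M_\delta|\Cos t|^\delta&=|\Cos t|^{\delta-2}
\prod_{j=1}^r(\delta+a(j-1))(\delta+\iota-1+a(r-j)),\\
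\mathcal M_\delta|\Sin t|^\delta&=|\Sin t|^{\delta-2}
\prod_{j=1}^r(\delta+a(j-1))(\delta+\iota+2b-1+a(r-j)).
\end{align*}
\end{corollary}

\begin{proof}
After division by $|\Cos t|^\delta$, respectively $|\Sin t|^\delta$, both
sides are polynomials in $\delta$. So we may take $\delta=2\nu+2$ with $\nu$
a positive integer. All functions involved are then symmetric polynomials in
$y$, and are determined by their spherical transforms. Now
\[
M(\la)=\prod_j4\Big(\nu+1+\frac a2(j-1)-\la_j\Big)
\Big(\nu+c-\frac a2(j-1)+\la_j\Big),
\]
so that
\[
M(\la)\frac{(-\nu-1)_\la}{(c+\nu+1)_\la}
=M(0)\frac{(-\nu)_\la}{(c+\nu)_\la}.
\]
By Theorem \ref{thm-sph}, $\mathcal M_\delta|\Cos t|^\delta$ is therefore
$|\Cos t|^{\delta-2}$ times $M(0)C_{\nu+1}(0)/C_\nu(0)$. As
$\Omega_{(1^r)}=y_1\cdots y_r$, Lemma \ref{lem-mean} gives
\[
\frac{C_{\nu+1}(0)}{C_\nu(0)}=\langle\Omega_{(1^r)}\rangle_{c+\nu,p+\nu}
=\frac{(p+\nu)_{(1^r)}}{(c+\nu)_{(1^r)}},
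\]
and multiplying by $M(0)$ yields the stated constant. For the sine, replace
$p$ by $q$.
\end{proof}

\subsection{The complementary series}

Let $n=2r$. If $g\in GL(n,\K)$ multiplies Euclidean volume on
$\xi\in G_{n,r}$ by $v$, put $\sigma(g,\xi)=v^2/|\detR g|$. The Jacobian of
$g$ on $G_{n,r}$ is $\sigma(g,\xi)^{-r}$. For real $\tau$, the induced
representations studied by Stein \cite{Stein} and Vogan \cite{V} are given
in the compact picture by
\[
\pi_\tau(g^{-1})f(\xi)=\sigma(g,\xi)^{-\tau-r/2}f(g\xi),
\]
and the $L^2$ inner product is an invariant pairing of $\pi_\tau$ with
$\pi_{-\tau}$.

\begin{corollary}
Let $\nu=\frac a2(2\tau-r)$. For $\nu>0$ the operator
$\mathcal J_\tau=\cS_{r,r}/S_\nu(0)$ is the normalized Knapp-Stein operator
intertwining $\pi_\tau$ with $\pi_{-\tau}$. Its eigenvalue on $V_r^\la$ is
\begin{equation}\label{eq-stein}
\prod_{j=1}^r\frac{\big(\frac a2(r+1-j-2\tau)\big)_{\la_j}}
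{\big(\frac a2(r+1-j+2\tau)\big)_{\la_j}} .
\end{equation}
If $\mathcal J_\tau$ is continued in $\tau$ by this formula, then for
$0<\tau<\frac12$ the form $(\mathcal J_\tau f_1,f_2)$ is a
$\mathfrak{gl}(n,\K)$-invariant inner product on the span of the $V_r^\la$.
Its completion is a unitary representation of $GL(n,\K)$.
\end{corollary}

\begin{proof}
If $x_\xi$ and $x_\eta$ are orthonormal frames of $\xi$ and $\eta$, then
$|\Sin(\xi,\eta)|^a=|\detR[x_\xi\ x_\eta]|$. Consequently
\[
|\Sin(g\xi,g\eta)|^{2\nu}
=\big(\sigma(g,\xi)\sigma(g,\eta)\big)^{r/2-\tau}|\Sin(\xi,\eta)|^{2\nu},
\]
and the change of variable $\xi\mapsto g\xi$ gives
$\pi_{-\tau}(g^{-1})\cS_{r,r}=\cS_{r,r}\pi_\tau(g^{-1})$. In the non-compact
picture one uses instead the frames $\binom IX$ and $\binom IY$ of the graphs
of $r\times r$ matrices, and the kernel becomes the Knapp-Stein kernel
$|\detR(X-Y)|^{2\tau-r}$. Formula \eqref{eq-stein} is Theorem \ref{thm-sph}
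with $p=q=ar/2$.

On the span of the $V_r^\la$ the Lie algebra action is polynomial in $\tau$
and $\mathcal J_\tau$ is rational in $\tau$. So the intertwining relation
persists for $0<\tau<\frac12$, where every factor in \eqref{eq-stein} is
positive. The last assertion is Harish-Chandra's theorem that a unitary
Harish-Chandra module integrates to a unitary representation.
\end{proof}

\end{document}
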